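\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Realizability of bipartite graphs]{Realizability of bipartite graphs with unspecified sides in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gale--Ryser theorem decides in polynomial time whether two sequences list the degrees on the two sides of a bipartite graph. If one is handed a single sequence of $n$ degrees and must also choose the sides, the problem goes back at least to a 1981 survey of Rao, and it has remained unknown whether it is NP-complete. We give a deterministic algorithm with running time $\exp(2^{O(\sqrt{\log n})})$. Consequently the problem is not NP-hard unless the Exponential Time Hypothesis fails. The same algorithm runs in polynomial time when consecutive degrees differ by a bounded amount.
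\end{abstract}

\maketitle

\section{Introduction}

How hard is it to recognize the degree sequence of a bipartite graph? If we are told which degrees belong to which side, the theorem of Gale and Ryser \cite{Gale,Ryser} reduces the question to one comparison in the dominance order. If the graph is not required to be bipartite, the theorem of Erd\H{o}s and Gallai \cite{EG} is equally effective. Between these lies the \emph{bipartite degree realization problem}: given a list $d=(d_1,\ldots,d_n)$, decide whether some simple bipartite graph has degree sequence $d$.

This problem appears in Rao's survey \cite{Rao}, and its complexity has been open for more than forty years; see \cite{BBPR1,Miklos}. It clearly lies in NP. Cutting $d$ into two lists of equal sum is easy by dynamic programming, and testing a given cut is easy by Gale--Ryser. The difficulty is that there may be exponentially many cuts, of which very few pass the test. To our knowledge, no algorithm with running time $2^{n^{o(1)}}$ was known. The example of $3$-uniform hypergraphs, whose degree sequences are NP-complete to recognize \cite{DLMO}, suggests that there might be none. Our main theorem provides one.

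\begin{theorem}\label{th:main}
There is a deterministic algorithm which, given a list $d$ of $n$ integers, constructs a simple bipartite graph with degree sequence $d$ or correctly reports that there is none, in time
\[
\exp\bigl(2^{O(\sqrt{\log n})}\bigr)\,.
\]
\end{theorem}

The Exponential Time Hypothesis \cite{IP} asserts that $3$-SAT on $v$ variables cannot be solved in time $2^{\delta v}$, for some fixed $\delta>0$. Under this hypothesis, Theorem \ref{th:main} answers the question of NP-completeness in the negative.

\begin{corollary}\label{cor:eth}
If bipartite degree realization is NP-hard under polynomial-time Turing reductions, then every problem in NP can be solved in time $2^{N^{o(1)}}$ on inputs of length $N$. In particular, the Exponential Time Hypothesis then fails.
\end{corollary}

We do not prove that the problem lies in P, and that question remains open. We do obtain polynomial time whenever the degrees leave no large holes, however widely they are spread. For $d_1\geq\cdots\geq d_n$, define the \emph{gap} of $d$ to be $\gamma=\max\{1,d_1-d_2,\ldots,d_{n-1}-d_n\}$.

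\begin{theorem}\label{th:gap}
Bipartite degree realization can be solved in time $n^{O(\gamma)}$ on sequences with gap $\gamma$.
\end{theorem}

\subsection{A structural criterion}

Both theorems come from a statement about the shape of a well-chosen solution. We discard zero degrees, and reject $d$ if its sum is odd or if some entry lies outside $[0,n-1]$. So from now on $d$ is a partition of $2m$ with $n\geq2$ parts, each less than $n$. Put $V=\{0,1,\ldots,n\}$. An \emph{interval} is a set of consecutive elements of $V$.

A \emph{split} $(a,b)$ of $d$ is a division of its parts into two partitions of $m$. For a partition $c$ write $G_c(v)=\sum_i\min(c_i,v)$, and for a split set
\[
\Phi(x,y)=G_a(x)+G_b(y)-xy-m\qquad(x,y\in V)\,.
\]

\begin{definition}
A \emph{certificate} for a split is a non-increasing map $\psi:V\to V$ such that $\Phi(\psi(y),y)\geq0$ for all $y\in V$.
\end{definition}

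We will see that a split is realized by a bipartite graph exactly when it has a certificate. Each inequality in a certificate involves the split at only two places, $y$ and $\psi(y)$. The next definition measures how much must be remembered in order to check these inequalities one after another.

\begin{definition}
A \emph{sweep of width $w$} for a map $\psi:V\to V$ is a chain $\emptyset=U_0\subset U_1\subset\cdots\subset U_r=V$, each step of which adds one or two points, such that for every $j$:
\begin{enumerate}
\item $\psi(U_j)\subseteq U_j$;
\item $U_j$ is a union of at most $w$ intervals;
\item at most $w$ points of $U_j$ lie in $\psi(V\setminus U_j)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:structure}
Let $L=\lfloor\sqrt{\log_2n}\rfloor+1$. If $d$ is the degree sequence of a bipartite graph, then some split of $d$ has a certificate with a sweep of width
\[
w=\min\bigl\{200(2L+1)160^L,\ 4800\gamma\bigr\}\,.
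\]
\end{theorem}

\subsection{Additional related work}

Bar-Noy, B\"ohnlein, Peleg and Rawitz \cite{BBPR1,BBPR2} solved the problem in polynomial time for several families, including sequences with small degrees and sequences with few splits. They also studied the split that separates high degrees from low ones, as well as relaxations to multigraphs. Wang \cite{Wang} gave a heuristic which can be run in polynomial time at the price of missing some realizable sequences. Mikl\'os \cite{Miklos} gave a polynomial algorithm when all degrees lie in certain ranges $[c_1n,c_2n]$, and showed that certain other ranges are NP-complete if the unrestricted problem is. For recent algorithmic work on the hypergraph problem, see Brown and Mikl\'os \cite{BM}.

Our approach has parallels with the work of Christo and Michelen \cite{CM} on random partitions. They use the monotonicity of realizability in the dominance order to replace a partition by one built from large blocks. To realize a single partition by a tripartite hypergraph, they cut it into pieces of equal sum, using a reservoir of small parts to balance the large ones. Both ideas have analogues here. A certificate amounts to a partition made of rectangular blocks that sits between the two sides in the dominance order, and we improve a split by trading large parts against small ones. In \cite{CM} the reservoir is supplied by the limit shape of a random partition. Our input is arbitrary, and a certificate with as few blocks as possible supplies its own reservoir.

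Two of our ingredients are standard. One is that degree inequalities need only be checked at corners, as in \cite{TV}. The other is the use of zero-sum exchanges to restrict a dynamic program, which is familiar from integer programming \cite{EW}.

\subsection{Structure of the proof}

Section \ref{sec:prelims} rewrites the Gale--Ryser theorem in terms of certificates and describes the effect of swapping parts between the sides.

In Section \ref{sec:optimal} we choose a split and a certificate $\psi$ that takes as few values as possible, breaking ties by maximizing the total slack. The first condition converts lengths into multiplicities: a long interval forces many parts of $a$ near its image and many parts of $b$ near its preimage. The second condition forbids certain exchanges between two intervals.

In Section \ref{sec:wandering} we iterate $\psi$. If many nearby orbits stay distinct for many steps, then a descent on their lengths finds a place where the multiplicities are large enough to carry out a forbidden exchange. So orbits must merge quickly. Section \ref{sec:sweep} turns quick merging into a narrow sweep, which proves Theorem \ref{th:structure}. Section \ref{sec:algorithm} searches for the split along all narrow sweeps at once, and deduces the remaining results.

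\section{Preliminaries: certificates and swaps}\label{sec:prelims}

We pad partitions with zeros. Write $N_c(v)$ for the number of parts of $c$ that exceed $v$, so that $G_c(v+1)-G_c(v)=N_c(v)$. Since $N_c$ is non-increasing, $\Phi$ is concave in each variable separately. For sets $I,J\subseteq V$ we write $I<J$ if every element of $I$ is smaller than every element of $J$. The \emph{hull} of a set is the smallest interval containing it.

Call a split \emph{realizable} if $a$ and $b$ are the degrees on the two sides of a simple bipartite graph. The only outside result we need is the following.

\begin{fact}[Gale \cite{Gale}, Ryser \cite{Ryser}]\label{fact:GR}
A split $(a,b)$ is realizable if and only if $a_1+\cdots+a_y\leq G_b(y)$ for all $y\in V$. In that case a realization can be constructed in polynomial time.
\end{fact}

\begin{lemma}\label{lem:certificate}
For a split $(a,b)$, the following are equivalent: it is realizable; for every $y\in V$ there is an $x\in V$ with $\Phi(x,y)\geq0$; it has a certificate.
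\end{lemma}
\begin{proof}
For all $x$ and $y$ we have $G_a(x)\leq xy+\sum_{i>y}a_i$, with equality when $x=a_{y+1}$. Hence
\[
\max_{x\in V}\Phi(x,y)=G_b(y)-(a_1+\cdots+a_y)\,,
\]
and the maximum is attained at $x=a_{y+1}$, which is a non-increasing function of $y$. Now apply Fact \ref{fact:GR}.
\end{proof}

\begin{remark*}
If $\psi$ is a certificate, then the concave function $y\mapsto\min_{x\in\psi(V)}(xy+m-G_a(x))$ lies between $a_1+\cdots+a_y$ and $G_b(y)$. Its increments form a partition which dominates $a$, is dominated by the conjugate of $b$, and consists of fewer than $2|\psi(V)|$ rectangles. This is the block partition mentioned in the introduction.
\end{remark*}

A \emph{swap} is a pair consisting of a part $u$ of $a$ and a part $v$ of $b$ with $u\neq v$. It has \emph{weight} $|u-v|$, and is \emph{rising} if $u<v$ and \emph{falling} if $u>v$. Swaps are \emph{disjoint} if they use different parts, where equal parts in different positions count as different. A swap lies in an interval if both $u$ and $v$ do.

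Suppose that we perform a family of disjoint swaps, moving each $u$ to $b$ and each $v$ to $a$. Then $G_a$ increases and $G_b$ decreases by the function
\begin{equation}\label{eq:F}
F(z)=\sum_{(u,v)}\bigl(\min(v,z)-\min(u,z)\bigr)\,.
\end{equation}
If the rising swaps and the falling swaps have the same total weight, then the result is again a split, and $\Phi(x,y)$ has increased by $F(x)-F(y)$.

To balance the weights we use a classical pigeonhole argument; see \cite{Lambert,DGS}.

\begin{fact}\label{fact:zero-sum}
Let $\xi,\eta\geq1$ be integers. A list of $\eta$ integers in $[1,\xi]$ and a list of $\xi$ integers in $[1,\eta]$ have nonempty sublists with the same sum.
\end{fact}
\begin{proof}
Let $0=P_0<\cdots<P_\eta$ and $0=Q_0<\cdots<Q_\xi$ be the partial sums. By symmetry we may assume $P_\eta\leq Q_\xi$. For each $i$, let $j(i)$ be least with $Q_{j(i)}\geq P_i$. The $\eta+1$ differences $Q_{j(i)}-P_i$ lie in $\{0,\ldots,\eta-1\}$, so they agree for some $i<i'$. Then $P_{i'}-P_i=Q_{j(i')}-Q_{j(i)}$.
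\end{proof}

\section{Handling certificates with the fewest values}\label{sec:optimal}

Throughout this section and the next, $d$ is the degree sequence of a bipartite graph. Among all splits $(a,b)$ and all of their certificates $\psi$, consider those for which $|\psi(V)|$ is least. Among these, fix one that maximizes
\begin{equation}\label{eq:slack}
\sum_{y\in V}\Phi(\psi(y),y)\,.
\end{equation}
We derive one consequence from each of the two extremal conditions.

\subsection{Finding many parts}

Write $y\ll y'$ if $y<y'$ and $\psi$ takes some value strictly between $\psi(y')$ and $\psi(y)$.

\begin{lemma}\label{lem:count}
Suppose $y_0\ll y_1\leq y_2\ll y_3$. Then $[y_0,y_3]$ contains more than $\psi(y_1)-\psi(y_2)$ parts of $b$, and $[\psi(y_3),\psi(y_0)]$ contains more than $y_2-y_1$ parts of $a$.
\end{lemma}
\begin{proof}
Take any $y\ll y'$, and put $x=\psi(y)$ and $x'=\psi(y')$. Suppose that $\Phi(x,y')\geq0$. Concavity then gives $\Phi(x,z)\geq0$ for all $z\in[y,y']$, so we may redefine $\psi$ to equal $x$ on $[y,y']$. The new map is a certificate, and it has lost every value strictly between $x'$ and $x$. This contradicts the minimality of $|\psi(V)|$. The same argument applies with $x'$ in place of $x$. Therefore
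\[
\Phi(x,y'),\ \Phi(x',y)\ <\ 0\ \leq\ \Phi(x,y),\ \Phi(x',y')\,.
\]
Subtracting each negative quantity from each nonnegative one yields
\[
x'<\frac{G_b(y')-G_b(y)}{y'-y}<x
\qquad\text{and}\qquad
y<\frac{G_a(x)-G_a(x')}{x-x'}<y'\,.
\]
The first quotient lies between $N_b(y')$ and $N_b(y)$, and the second lies between $N_a(x)$ and $N_a(x')$. So
\[
N_b(y)>\psi(y')\,,\qquad N_b(y')<\psi(y)\,,\qquad N_a(\psi(y'))>y\,,\qquad N_a(\psi(y))<y'\,.
\]
Applying this to the pairs $(y_0,y_1)$ and $(y_2,y_3)$ gives
\[
N_b(y_0)-N_b(y_3)>\psi(y_1)-\psi(y_2)
\qquad\text{and}\qquad
N_a(\psi(y_3))-N_a(\psi(y_0))>y_2-y_1\,.\qedhere
\]
\end{proof}

\subsection{Excluding exchanges}

Say that an interval is \emph{$(r,s)$-mixed} if it contains $r$ disjoint rising swaps of weight at most $s$, and also contains $r$ disjoint falling swaps of weight at most $s$. The two families are allowed to share parts. Say that two disjoint nonempty intervals $I,J$ form a \emph{free pair} if
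\[
\bigl(\psi(I)<J\ \text{ and }\ \psi(J)>I\bigr)\qquad\text{or}\qquad\bigl(\psi(I)>J\ \text{ and }\ \psi(J)<I\bigr)\,.
\]
This condition is symmetric in $I$ and $J$.

\begin{lemma}\label{lem:exchange}
Let $\xi,\eta\geq1$ be integers. There is no free pair $I,J$ in which $I$ is $(\eta,\xi)$-mixed and $J$ is $(\xi,\eta)$-mixed.
\end{lemma}
\begin{proof}
Suppose there is one. By symmetry we may assume $I<J$.

First let $\psi(I)<J$ and $\psi(J)>I$. By Fact \ref{fact:zero-sum} we can choose disjoint rising swaps in $I$ and disjoint falling swaps in $J$ with the same total weight $\Sigma>0$. Perform them. The function $F$ of \eqref{eq:F} takes values in $[0,\Sigma]$. It vanishes for $z\leq\min I$ and for $z\geq\max J$, and equals $\Sigma$ on $[\max I,\min J]$. If $y\in[\min I,\max J]$, then monotonicity of $\psi$ gives $\max I<\psi(y)<\min J$, so $F(\psi(y))=\Sigma$. For every other $y$ we have $F(y)=0$. Thus $F(\psi(y))\geq F(y)$ for all $y$, with strict inequality at $y=\min I$.

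Now let $\psi(I)>J$ and $\psi(J)<I$. This time choose falling swaps in $I$ and rising swaps in $J$, each of total weight $\Sigma>0$. Then $F$ takes values in $[-\Sigma,0]$, vanishes for $z\leq\min I$ and for $z\geq\max J$, and equals $-\Sigma$ on $[\max I,\min J]$. If $y\leq\max I$ then $\psi(y)>\max J$, and if $y\geq\min J$ then $\psi(y)<\min I$. In both cases $F(\psi(y))=0$. For every other $y$ we have $F(y)=-\Sigma$. Again $F(\psi(y))\geq F(y)$ for all $y$, now with strict inequality at $y=\max I$.

In either case the same map $\psi$ is a certificate for the new split, and \eqref{eq:slack} has strictly increased. This contradicts our choice.
\end{proof}

\section{Handling wandering intervals}\label{sec:wandering}

Write $\psi^t$ for the $t$-th iterate of $\psi$. Call a nonempty interval $R$ \emph{$T$-wandering} if the hulls of $R,\psi(R),\ldots,\psi^T(R)$ are pairwise disjoint. In this section we show that our certificate collapses every such interval to a few points.

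\begin{proposition}\label{prop:collapse}
Let $(T,K)$ be either $(2L+1,\,4\cdot160^L)$ or $(3,\,32\gamma)$. Then $|\psi^T(R)|<K$ for every $T$-wandering interval $R$.
\end{proposition}

Suppose not. Choose $z_1<\cdots<z_K$ in $R$ with distinct images under $\psi^T$. For each $t\leq T$, the sequence $\psi^t(z_1),\ldots,\psi^t(z_K)$ is strictly monotone. We keep every second point, and put
\[
p_i^t=\psi^t(z_{2i})\qquad(1\leq i\leq K/2,\ 0\leq t\leq T)\,.
\]
The discarded points show that, for each $t\leq T-1$, any two of the points $p_i^t$ are related by $\ll$.

A \emph{block} is a set of indices $\Omega=\{i,i+1,\ldots,i'\}\subseteq\{1,\ldots,K/2\}$ with $i<i'$, and its \emph{span} is $i'-i$. Write $H_t(\Omega)$ for the interval with endpoints $p_i^t$ and $p_{i'}^t$, and put $\ell_t(\Omega)=|p_i^t-p_{i'}^t|$. Then $1\leq\ell_t(\Omega)\leq n$. We have $\psi(H_t(\Omega))\subseteq H_{t+1}(\Omega)$ for $t<T$, and disjoint blocks give disjoint intervals $H_t$.

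\subsection{Free pairs and mixed blocks}

\begin{lemma}\label{lem:free}
Let $X,Y$ be disjoint blocks and $0\leq t\leq T-2$. Then either $H_t(X),H_{t+1}(Y)$ or $H_t(Y),H_{t+1}(X)$ is a free pair.
\end{lemma}
\begin{proof}
Call the two intervals of either pair $I$ and $J$, in the order listed. They are disjoint because $R$ is wandering. For the same reason, the hull of $\psi^{t+2}(R)$ lies on one side of the hull of $\psi^t(R)$. So either $\psi(J)>I$ for both pairs, or $\psi(J)<I$ for both pairs. On the other hand, $H_{t+1}(X)$ and $H_{t+1}(Y)$ are disjoint, so $\psi(I)<J$ for one pair and $\psi(I)>J$ for the other. Hence one of the pairs is free.
\end{proof}

A block $\Omega$ of span $7^k$, with $k\geq1$, is the union of seven consecutive blocks $\Omega^{(1)},\ldots,\Omega^{(7)}$ of span $7^{k-1}$, in which neighbors share an endpoint.

\begin{lemma}\label{lem:mixed}
Let $\Omega$ have span $7^k$ with $k\geq1$, and let $1\leq t\leq T-1$. Then $H_t(\Omega)$ is $(r,\ell_t(\Omega))$-mixed, where
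\[
r=\min\bigl\{\ell_{t-1}(\Omega^{(2)}),\ \ell_{t+1}(\Omega^{(2)}),\ \ell_{t-1}(\Omega^{(6)}),\ \ell_{t+1}(\Omega^{(6)})\bigr\}\,.
\]
\end{lemma}
\begin{proof}
Put $\Omega^-=\Omega^{(1)}\cup\Omega^{(2)}\cup\Omega^{(3)}$ and $\Omega^+=\Omega^{(5)}\cup\Omega^{(6)}\cup\Omega^{(7)}$. Apply Lemma \ref{lem:count} to the four endpoints of $H_t(\Omega^-)$ and $H_t(\Omega^{(2)})$, taken in increasing order. It shows that $H_t(\Omega^-)$ contains more than $\ell_{t+1}(\Omega^{(2)})$ parts of $b$. Applied at time $t-1$, it shows that $H_t(\Omega^-)$ contains more than $\ell_{t-1}(\Omega^{(2)})$ parts of $a$. The same holds for $\Omega^+$ and $\Omega^{(6)}$.

Thus $H_t(\Omega)$ has two disjoint subintervals, each containing $r$ parts of $a$ and $r$ parts of $b$. Pairing parts of $a$ on the left with parts of $b$ on the right gives $r$ disjoint rising swaps. The opposite pairing gives $r$ disjoint falling swaps. All of these have weight at most $\ell_t(\Omega)$.
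\end{proof}

\subsection{Decreasing the lengths}

In this subsection $(T,K)=(2L+1,4\cdot160^L)$ and $B=4^L$. The exchange in Lemma \ref{lem:exchange} needs multiplicities as large as the weights. We show that whenever they fall short, there are smaller blocks with much smaller weights.

A \emph{$k$-system at time $t$ with bounds $(\xi,\eta)$}, where $\xi$ and $\eta$ are positive integers, is a family of $2B\cdot5^k$ pairwise disjoint blocks of span $7^k$, each satisfying
\[
\ell_t(\Omega)\leq\xi\qquad\text{and}\qquad\ell_{t+1}(\Omega)\leq\eta\,.
\]

\begin{lemma}\label{lem:descent}
Let $k\geq1$ and $1\leq t\leq T-2$. If there is a $k$-system at time $t$ with bounds $(\xi,\eta)$, then there is a $(k-1)$-system at one of the times $t-1,t,t+1$ whose bounds have product at most $\xi\eta/B$.
\end{lemma}
\begin{proof}
Call a block $\Omega$ of the system \emph{thin} if, for some $\Omega'\in\{\Omega^{(2)},\Omega^{(6)}\}$, at least one of the following holds:
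\begin{equation}\label{eq:thin}
\ell_{t-1}(\Omega')\leq\frac{\eta}{B}\,,\qquad
\ell_{t+1}(\Omega')\leq\frac{\eta}{B}\,,\qquad
\ell_{t}(\Omega')\leq\frac{\xi}{B}\,,\qquad
\ell_{t+2}(\Omega')\leq\frac{\xi}{B}\,.
\end{equation}
If $\Omega$ is not thin, then Lemma \ref{lem:mixed} shows that $H_t(\Omega)$ is $(\lceil\eta/B\rceil,\xi)$-mixed and $H_{t+1}(\Omega)$ is $(\lceil\xi/B\rceil,\eta)$-mixed.

Suppose that $2B$ blocks of the system are not thin. Let $X$ be the smallest block containing the first $B$ of them, and $Y$ the smallest block containing the last $B$. These are disjoint. Taking unions of disjoint families of swaps, we see that $H_t(X)$ and $H_t(Y)$ are $(\eta,\xi)$-mixed, while $H_{t+1}(X)$ and $H_{t+1}(Y)$ are $(\xi,\eta)$-mixed. Lemma \ref{lem:free} now provides a free pair, contradicting Lemma \ref{lem:exchange}.

So more than $2B(5^k-1)\geq4\cdot2B\cdot5^{k-1}$ blocks are thin. Among them, $2B\cdot5^{k-1}$ satisfy the same inequality in \eqref{eq:thin}. The corresponding blocks $\Omega'$ are disjoint, have span $7^{k-1}$, and inherit $\ell_t(\Omega')\leq\xi$ and $\ell_{t+1}(\Omega')\leq\eta$. Put $\xi'=\lfloor\xi/B\rfloor$ and $\eta'=\lfloor\eta/B\rfloor$. In the four cases of \eqref{eq:thin}, these blocks form a $(k-1)$-system at time $t-1$, $t$, $t$ or $t+1$, with bounds $(\eta',\xi)$, $(\xi,\eta')$, $(\xi',\eta)$ or $(\eta,\xi')$ respectively. The new bounds are positive because all lengths are at least $1$.
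\end{proof}

\subsection{Proof of Proposition \ref{prop:collapse}}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
First let $(T,K)=(2L+1,4\cdot160^L)$. There are $K/2=2B\cdot5^L\cdot8^L$ indices, and a block of span $7^L$ uses at most $8^L$ of them. So there is an $L$-system at time $L$ with bounds $(n,n)$. Apply Lemma \ref{lem:descent} a total of $L$ times. Each application takes place at a time between $1$ and $2L-1=T-2$, as required. We end with positive integer bounds whose product is at most $n^2/B^L=n^2/2^{2L^2}$. This is less than $1$, since $L^2>\log_2n$, and we have a contradiction.

Next let $(T,K)=(3,32\gamma)$. There are $16\gamma$ indices, which we divide into $2\gamma$ disjoint blocks of span $7$. For each such block $\Omega$ and each $t\in\{1,2\}$, Lemma \ref{lem:mixed} gives a rising swap in $H_t(\Omega)$. Take one of least weight, say $(u,v)$. No part of $d$ lies strictly between $u$ and $v$, since such a part would form a lighter rising swap with one of them. Hence $v-u\leq\gamma$. The same applies to falling swaps, so $H_t(\Omega)$ is $(1,\gamma)$-mixed.

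Let $X$ be the union of the first $\gamma$ blocks and $Y$ the union of the others. Then $H_1(X)$, $H_1(Y)$, $H_2(X)$ and $H_2(Y)$ are all $(\gamma,\gamma)$-mixed. Lemmas \ref{lem:free} and \ref{lem:exchange} again give a contradiction.
\end{proof}

\section{The final step: building a sweep}\label{sec:sweep}

The goal of this section is a statement about monotone maps, in which degree sequences play no role.

\begin{proposition}\label{prop:sweep}
Let $K\geq T\geq1$ be integers and let $\psi:V\to V$ be non-increasing. Suppose that $|\psi^T(R)|\leq K$ for every $T$-wandering interval $R$. Then $\psi$ has a sweep of width $50KT$.
\end{proposition}

We repeatedly use that the preimage of an interval under an iterate of $\psi$ is an interval, possibly empty. The map $\psi^2$ is non-decreasing, so each of its orbits is monotone and reaches a fixed point within $n$ steps. Let $q_1<\cdots<q_h$ be its fixed points. Since $\psi$ permutes them and reverses order, the cycles of $\psi$ are the sets $\{q_i,q_{h+1-i}\}$, each having one or two points.

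Fix a cycle $C$. Its \emph{basin} is $\psi^{-2n}(C)$, the set of points whose orbit reaches $C$. We view the basin as a forest with roots $C$, in which the parent of $v\notin C$ is $\psi(v)$. Let $\Lambda_s$ be the set of its points of depth $s$. The points of depth at most $s$ form the set $\psi^{-s}(C)$, which is a union of at most two intervals.

\begin{lemma}\label{lem:layers}
Put $Z_0=C$, and $Z_i=\psi^T(\Lambda_{(i+1)T})\subseteq\Lambda_{iT}$ for $i\geq1$. Then $|Z_i|\leq4K$ for all $i$.
\end{lemma}
\begin{proof}
This is clear for $i=0$. The set $\Lambda_1=\psi^{-1}(C)\setminus C$ is a union of at most four intervals $J$. For $s=(i+1)T\geq T+1$, the set $\Lambda_s$ is the union of the corresponding intervals $R=\psi^{-(s-1)}(J)$. For $0\leq t\leq T$, the hull of $\psi^t(R)$ is contained in the interval $\psi^{-(s-1-t)}(J)\subseteq\Lambda_{s-t}$. These hulls have different depths, so each nonempty $R$ is $T$-wandering and contributes at most $K$ points to $Z_i$.
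\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sweep}]
We describe the order in which points are visited, and let $U_j$ be the set visited after $j$ steps. We treat the basins one at a time, beginning with that of $\{q_1,q_h\}$, then that of $\{q_2,q_{h-1}\}$, and so on. The basins not yet begun always form a single interval, as they are the preimage of an interval under $\psi^{2n}$.

Within a basin, first visit its cycle $C$ in one step. Let $W_i$ be the set of proper descendants of points of $Z_i$. Then $W_0$ is the basin with $C$ removed. Every point of $W_i$ has depth greater than $iT$, and $W_i$ contains every point of depth at least $(i+1)T$. In particular $Z_{i+1}\subseteq W_i$, and so $W_{i+1}\subseteq W_i$.

In phase $i=0,1,2,\ldots$ we visit $W_i\setminus W_{i+1}$, one point at a time. To do so, run a depth-first search from each point of $Z_i$ in turn. Take the children of each point in increasing order, and do not descend below points of $Z_{i+1}$. All points visited in this phase have depth strictly between $iT$ and $(i+2)T$. Parents are visited before their children, so $\psi(U_j)\subseteq U_j$ at every step.

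Consider any moment in phase $i$, and call a visited point \emph{open} if it has an unvisited child. The open points are exactly those of $U_j\cap\psi(V\setminus U_j)$. Each lies in $Z_i$, in $Z_{i+1}$, or on the current path of the search. By Lemma \ref{lem:layers} there are at most $8K+2T\leq10K$ of them.

It remains to count intervals. The unvisited children of an open point form at most two intervals $J$, where the second is needed only because a point of $C$ is not counted as a child. Every unvisited point in the current basin is an unvisited child of an open point or a descendant of one. So $V\setminus U_j$ is the union of the following sets:
\begin{itemize}
\item the basins not yet begun, which form at most one interval;
\item the points in the current basin of depth at least $(i+2)T$, which form at most four intervals;
\item the intervals $\psi^{-t}(J)$, with $J$ as above and $0\leq t<2T$, of which there are at most $40KT$.
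\end{itemize}
Hence $U_j$ is a union of at most $40KT+6\leq50KT$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Take the split and certificate chosen in Section \ref{sec:optimal}. Both pairs $(T,K)$ in Proposition \ref{prop:collapse} satisfy $K\geq T$. Proposition \ref{prop:sweep} therefore gives a sweep of width $200(2L+1)160^L$, and also a sweep of width $4800\gamma$.
\end{proof}

\section{An algorithm and the proof of Theorem \ref{th:main}}\label{sec:algorithm}

We know neither the certificate nor its sweep in advance. However, each stage of a narrow sweep has a short description, so we can search through all possible stages.

\begin{proposition}\label{prop:algorithm}
Given $d$ and an integer $w\geq1$, one can in time $n^{O(w)}$ either find a realizable split or report failure. Failure is never reported if some split has a certificate with a sweep of width $w$.
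\end{proposition}
\begin{proof}
Let $n_v$ be the number of parts of $d$ equal to $v$. A \emph{label} at $v\in V$ is a pair of integers $(g(v),h(v))$ with $0\leq g(v)\leq m$ and $0\leq h(v)\leq n$. Consider the following rules.
\begin{enumerate}
\item[(A)] We have $g(0)=0$, $g(n)=m$ and $h(n)=0$.
\item[(B)] For $1\leq v\leq n$, we have $g(v)=g(v-1)+h(v-1)$ and $0\leq h(v-1)-h(v)\leq n_v$.
\item[(C)] For each $y\in V$ there is a \emph{witness} $x\in V$ with $g(x)+G_d(y)-g(y)-xy-m\geq0$.
\end{enumerate}
Labelings of $V$ that satisfy (A) and (B) correspond to splits. Namely, $a$ receives $h(v-1)-h(v)$ of the parts equal to $v$, and then $h=N_a$ and $g=G_a$. Since $G_b=G_d-G_a$, Lemma \ref{lem:certificate} shows that (C) holds exactly when this split is realizable.

A \emph{state} consists of a set $U\subseteq V$ that is a union of at most $w$ intervals, a set $S\subseteq U$ with $|S|\leq3w$, and labels on $S$. We require $S$ to contain every point of $U$ that is adjacent to a point of $V\setminus U$.

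To \emph{move} from this state, choose a set $M$ of one or two points of $V\setminus U$, and label them. The labels on $S\cup M$ must satisfy all instances of (A) and (B) that involve only these points, and each $y\in M$ must have a witness in $S\cup M$. We may then pass to any state with sets $U\cup M$ and $S'\subseteq S\cup M$, keeping the labels on $S'$.

Since $m\leq n^2$, there are $n^{O(w)}$ states and moves. Use breadth-first search to look for a path from the empty state to a state with $U=V$, and report failure if there is none.

Along such a path, every point is labeled exactly once and (A) is checked. When the later of two adjacent points is labeled, the other lies in $S\cup M$, so (B) is checked as well. Every point receives a witness. The labels therefore describe a realizable split, which we output.

Conversely, suppose a split has a certificate $\psi$ with a sweep $(U_j)$ of width $w$. Label each point $v$ by $(G_a(v),N_a(v))$. Let $S_j$ consist of the points of $U_j$ that are adjacent to $V\setminus U_j$ or lie in $\psi(V\setminus U_j)$. Then $|S_j|\leq3w$, so we obtain a state. With $M=U_{j+1}\setminus U_j$ we have $S_{j+1}\subseteq S_j\cup M$. For $y\in M$, the witness $\psi(y)$ lies in $U_{j+1}$, and hence in $S_j\cup M$. These states thus form a path of the required kind.
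\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:gap}]
Run the algorithm of Proposition \ref{prop:algorithm} with the value of $w$ from Theorem \ref{th:structure}. It finds a realizable split exactly when $d$ is the degree sequence of a bipartite graph, and Fact \ref{fact:GR} then constructs the graph. The running time is $n^{O(w)}$. We have $w=O(\gamma)$, and also $w\log n=2^{O(\sqrt{\log n})}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eth}]
On an input of length $N$, a polynomial-time reduction makes $N^{O(1)}$ queries, each a list of at most $N^{O(1)}$ degrees. By Theorem \ref{th:main} they can all be answered in time $\exp(2^{O(\sqrt{\log N})})=2^{N^{o(1)}}$. After repeated clauses are deleted, a $3$-SAT instance on $v$ variables has length $v^{O(1)}$, so it would be solved in time $2^{v^{o(1)}}$.
\end{proof}

\begin{remark*}
Swaps preserve the number of parts on each side. We may therefore restrict Section \ref{sec:optimal} to splits in which $a$ has a given number of parts, and add that value of $h(0)$ to rule (A). This shows that Theorems \ref{th:main} and \ref{th:gap} also hold when the sizes of the two sides are prescribed.
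\end{remark*}

\end{document}
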